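\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}_{\eta}}
\newcommand{\expec}{\mathbb{E}_{\eta}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\qed}{\hfill $\square$}

\begin{document}
\title{Factorization Formulas for $2D$ Critical Percolation, without Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take critical site percolation on the triangular lattice in the half-plane, two boundary points $u_1,u_2$ and an interior point $w$. Conijn (2015) proved that
$\mathbb{P}(u_1\lra u_2\lra w)^2/\big(\mathbb{P}(u_1\lra u_2)\mathbb{P}(u_1\lra w)\mathbb{P}(u_2\lra w)\big)$
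tends, as the mesh vanishes, to the constant predicted by Simmons, Kleban and Ziff. His proof carries continuum formulas of Beliaev and Izyurov over to the lattice by a multi-scale coupling. We start from the same formulas and replace the coupling, and the estimates that accompany it, by a variant of Harris' inequality and one use of Cauchy--Schwarz. Conijn's second factorization formula follows as well.
\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35 (82B43).}
\end{center}

\section{Introduction and Main results.}
This note is about critical site percolation on the triangular lattice; background can be found in \cite{W09}. Since Smirnov's proof of conformal invariance \cite{S01}, many probabilities of connections between macroscopic sets have been computed in the scaling limit. Connections between individual points need an extra argument, because their probabilities vanish with the mesh. We give a short argument of this kind.

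Let $\HP$ be the open upper half-plane. For $\eta>0$, the \emph{sites} are the points of $\eta(\mathbb{Z}+e^{\imag\pi/3}\mathbb{Z})$ in $\overline{\HP}$, each the center of a closed hexagon of the dual tiling. Under $\prob$ the sites are open or closed independently, with probability $1/2$. A \emph{cluster} is a connected component of the union of the open hexagons, and $u\lra v$ means that one cluster contains both $u$ and $v$. For an interval $I\subset\RR$, let $\cl(I)$ be the union of the clusters that contain a site of $I$. The main result is the following.

\begin{thm}[Conijn \cite{C15}]\label{thm:PPP}
For all distinct $u_1,u_2\in\RR$ and all $w\in\HP$,
\begin{equation}\label{eq:PPP}
\lim_{\eta\to0}\frac{\prob(u_1\lra u_2\lra w)^2}{\prob(u_1\lra u_2)\,\prob(u_1\lra w)\,\prob(u_2\lra w)}
=K_F:=\frac{2^7\pi^5}{3^{3/2}\,\Gamma(1/3)^9}.
\end{equation}
\end{thm}

The formula was predicted in \cite{KSZ06,SKZ07}. Beliaev and Izyurov \cite{BI12} used $SLE_6$ to prove a version in which the points are replaced by small neighbourhoods and the mesh is sent to zero first. They left the lattice statement open, and Conijn deduced it from their work. The continuum formula has recently been extended to conformal loop ensembles by Cai \cite{Cai26}.

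The second result, predicted in \cite{SZK09}, has an interval in place of $u_1$. Put
\[
H(x):={}_2F_1\left(-\tfrac12,-\tfrac13;\tfrac76;e^{-2\pi x}\right).
\]

\begin{thm}[Conijn \cite{C15}]\label{thm:PPI}
Let $u_1<u_1+s<u_2$, $I=[u_1,u_1+s]$ and $w\in\HP$. Let $\Psi$ map $\HP$ conformally onto $\{\Re z>0,\ 0<\Im z<1\}$, sending $u_1,u_1+s,u_2$ to $\imag,0,\infty$, and write $\Psi(w)=x+\imag y$. Then
\begin{equation}\label{eq:PPI}
\lim_{\eta\to0}\frac{\prob(\{u_2,w\}\subset\cl(I))}{\prob(u_2\in\cl(I))\,\prob(w\in\cl(I))}
=\psi(u_1,s,u_2,w):=e^{\pi x/3}\,\frac{H(x)}{H(0)}.
\end{equation}
\end{thm}

Like \cite{C15}, we take the continuum formulas of \cite{BI12} as given. The problem is then to show that shrinking a neighbourhood to a point multiplies a connection probability by a factor which hardly depends on what the point is connected to. In \cite{C15} this is done in two stages. First, following Kesten \cite{K86} and Garban, Pete and Schramm \cite{GPS13}, two conditioned measures are coupled annulus by annulus. The resulting error is additive, whereas the probabilities being compared vanish with $\eta$. So a second stage bounds these probabilities up to constants, both when the coupling succeeds and when it fails.

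The first stage can now be done more efficiently. Hillairet \cite{H25} couples two conditioned configurations site by site above an unconditioned one, and explores the latter until its outermost open circuit appears. A coupling of the same kind was used earlier by Camia \cite{Cam24}. This still gives an additive error.

Our proof needs neither stage. An induction on sites (Lemma \ref{lem:Harris}) bounds a \emph{ratio} of probabilities of increasing events from below by an unconditioned expectation. Applied to the reciprocal ratio, the same lemma gives an upper bound, and by Cauchy--Schwarz the two bounds nearly agree (Proposition \ref{prop:compare}). We never have to estimate the size of the ratio, so no gluing of arms is needed, and all marked points are treated at once.

\medskip\noindent\textbf{Remark: }Splitting a connection at an open circuit is Kesten's idea \cite{K86}, and the exploration we use is the one in \cite{H25}. Lemma \ref{lem:Harris} is a multiplicative counterpart of the monotone couplings in \cite{Cam24,H25}, and its proof follows the classical induction for Harris' inequality \cite{H60}. A different decision-tree version of that inequality appears in \cite{G24}. Our contribution is the inequality for ratios and its use in both directions.

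\medskip
Section \ref{sec:prelim} contains the continuum formulas and Lemma \ref{lem:Harris}. Proposition \ref{prop:compare} is proved in Section \ref{sec:compare}, and the two theorems in Sections \ref{sec:PPP} and \ref{sec:PPI}.

\section{Notation and Preliminaries.}\label{sec:prelim}
By symmetry we may assume that $d:=u_2-u_1>0$. For a closed set $Q$, let $\rho(w,Q)$ be the conformal radius at $w$ of the component of $\HP\setminus Q$ containing $w$, with $\rho(w,Q)=0$ if $w\in Q$. (This component will always be simply connected.) By Schwarz' Lemma, $\rho(w,Q)$ is non-increasing in $Q$, and
\begin{equation}\label{eq:Schwarz}
\mathrm{dist}(w,Q\cup\RR)\le\rho(w,Q).
\end{equation}
Let $s_1,s_2,s_3>0$ be such that $I_1:=[u_1,u_1+s_1]$ and $I_2:=[u_2-s_2,u_2+s_2]$ are disjoint. We use the increasing events
\begin{align*}
E_{12}&:=\{\cl(I_1)\text{ contains a site of }I_2\},\\
E_{i3}&:=\{\rho(w,\cl(I_i))<s_3\}\qquad(i=1,2),\\
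E_{123}&:=E_{12}\cap E_{13}.
\end{align*}
Subscripts are read as subsets $J$ of $\{1,2,3\}$. The limits $f_J:=\lim_{\eta\to0}\prob(E_J)$ exist \cite{S01,LSW02} and are positive by the RSW estimates. They are the continuum probabilities studied in \cite{BI12}. Cardy's formula \cite{S01} gives $f_{12}$; we only need that, for $s_1=2s_2=s$,
\begin{equation}\label{eq:Cardy}
f_{12}\sim\frac{3\,\Gamma(2/3)}{\Gamma(1/3)^2}\left(\frac sd\right)^{2/3}\qquad\text{as }s\to0.
\end{equation}

\begin{thm}[Lemma 2.2 and Theorem 1.1 in \cite{BI12}]\label{thm:BI}
There is a constant $K_0>0$ with the following properties. If $\theta_i$ is the angle subtended by $I_i$ at $w$, then
\begin{equation}\label{eq:BI1}
\lim_{s_3\to0}s_3^{-5/48}f_{i3}=K_0\,(2\Im w)^{-5/48}\sin(\theta_i/2)^{1/3}\qquad(i=1,2).
\end{equation}
Let $s_1=s$, let $\Psi,x,y$ be as in Theorem \ref{thm:PPI}, and put $a=\sinh\pi x$, $b=\sin\pi y$, $r=\sqrt{a^2+b^2}$. Then
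\begin{equation}\label{eq:BI2}
\lim_{s_3\to0}\lim_{s_2\to0}s_3^{-5/48}\,\frac{f_{123}}{f_{12}}
=K_0\left(\frac{\pi|\Psi'(w)|}{2}\right)^{5/48}a^{-1/3}\left(\frac{ab}{r}\right)^{11/48}e^{\pi x/3}\,\frac{H(x)}{H(0)}.
\end{equation}
\end{thm}

These formulas enter only through the two quotients
\[
F(s_1,s_2,s_3):=\frac{f_{123}}{f_{12}f_{13}},\qquad
\tilde F(s_1,s_2,s_3):=\frac{f_{12}f_{13}}{f_{23}}.
\]
The next lemma is calculus; it condenses computations made in \cite{BI12,C15}.

\begin{lem}\label{lem:limits}
With $\psi=\psi(u_1,s,u_2,w)$ we have
\[
\lim_{s_3\to0}\lim_{s_2\to0}F(s,s_2,s_3)=\psi,\qquad
\lim_{s\to0}\lim_{s_3\to0}\psi^2\,\tilde F(s,s/2,s_3)=K_F.
\]
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem:limits}:}
The map $M=\cosh(\pi\Psi)$ is the automorphism of $\HP$ sending $u_1,u_1+s,u_2$ to $-1,1,\infty$, so
\[
M(z)=-1+\frac{2(d-s)(z-u_1)}{s(u_2-z)}.
\]
We have $\Im M(w)=ab$ and $|M'(w)|=\pi r|\Psi'(w)|$. Since $|M'(w)|\,\Im w=\Im M(w)$, this gives $\pi|\Psi'(w)|\,\Im w=ab/r$. Also $\theta_1=\arg\frac{M(w)-1}{M(w)+1}=2\arg(a+\imag b)$, so $\sin(\theta_1/2)=b/r$. Dividing \eqref{eq:BI2} by \eqref{eq:BI1} now gives the first limit.

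Put $t=|w-u_1|/|w-u_2|$, and let $s_1=2s_2=s\to0$. Then $e^{\pi x}\sim2|M(w)|\sim4dt/s$ and $H(x)\to1$. Moreover $\theta_i\sim s\,\Im w/|w-u_i|^2$, so $\lim_{s_3\to0}f_{13}/f_{23}$ tends to $t^{-2/3}$ by \eqref{eq:BI1}. By \eqref{eq:Cardy} the second limit therefore equals
\[
\frac{4^{2/3}}{H(0)^2}\cdot\frac{3\,\Gamma(2/3)}{\Gamma(1/3)^2}=\frac{12\,\Gamma(2/3)^5}{\Gamma(1/3)^4}=K_F.
\]
Here we used $H(0)=\frac{\Gamma(7/6)}{\Gamma(5/3)\Gamma(3/2)}=\frac{\Gamma(1/3)}{2^{1/3}\Gamma(2/3)^2}$, from Gauss' summation and the duplication formula, and $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$.
\qed

\medskip
Our last preliminary is the variant of Harris' inequality. An \emph{exploration} reveals sites of a fixed finite set one at a time. Its \emph{record} at a given moment is the configuration $\sigma\in\{0,1\}^S$ on the set $S$ revealed so far, where $1$ means open. The record determines whether the exploration stops and, if not, which site comes next. We write $\xi\ge\sigma$ if $\xi$ is a configuration on the same set $S$ which is open wherever $\sigma$ is. We write $\prob(\cdot\,|\,\xi)$ for the product measure with the states on $S$ fixed to be $\xi$.

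\begin{lem}\label{lem:Harris}
Let $A$ and $B$ be increasing events, and let $h\ge0$ be a function of the final record of an exploration. Suppose that
\[
\prob(A\,|\,\xi)\ge h(\sigma)\,\prob(B\,|\,\xi)\qquad\text{for every final record $\sigma$ and every }\xi\ge\sigma.
\]
Then $\prob(A)\ge\expec[h]\,\prob(B)$.
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem:Harris}:}
Extend $h$ to all records by $h(\sigma):=\expec[h\,|\,\sigma]$. We show by backward induction that the assumed inequality holds for all records. For the empty record it is the assertion.

Let $\sigma$ be a record that is not final, and let $\xi\ge\sigma$. Write $\sigma j$ and $\xi j$ for their extensions by the state $j\in\{0,1\}$ at the site which is revealed after $\sigma$. Put $\alpha_j=\prob(A\,|\,\xi j)$, $\beta_j=\prob(B\,|\,\xi j)$ and $m=\max\{h(\sigma0),h(\sigma1)\}$. We have $\xi0\ge\sigma0$, while $\xi1$ dominates both $\sigma0$ and $\sigma1$. By induction, $\alpha_0\ge h(\sigma0)\beta_0$ and $\alpha_1\ge m\beta_1$. Since $m\ge h(\sigma0)$ and $\beta_1\ge\beta_0$,
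\[
\prob(A\,|\,\xi)\ \ge\ \frac{h(\sigma0)\beta_0+m\beta_1}{2}\ \ge\ \frac{h(\sigma0)+m}{2}\cdot\frac{\beta_0+\beta_1}{2}\ \ge\ h(\sigma)\,\prob(B\,|\,\xi).
\]
This completes the induction.
\qed

\section{Proofs of the main results.}

\subsection{Comparison of points and neighbourhoods.}\label{sec:compare}
Write $(z_1,z_2,z_3)=(u_1,u_2,w)$. Fix $R>0$ such that the closed discs of radius $2R$ around these points are disjoint and the third lies in $\HP$. For $J\subset\{1,2,3\}$ with $|J|\ge2$, the events in Theorems \ref{thm:PPP} and \ref{thm:PPI} are, respectively,
\begin{align*}
A_J&:=\{\text{one cluster contains $z_i$ for all $i\in J$}\},\\
A'_J&:=\{z_i\in\cl(I_1)\text{ for all }i\in J\setminus\{1\}\}\qquad(1\in J).
\end{align*}

\begin{prop}\label{prop:compare}
For $\eta<s_i<R/8$ there are numbers $c_i>0$ and $q_i\in(0,1]$, depending only on $i,z_i,R,s_i,\eta$, such that $q_i\to1$ as $s_i\to0$, uniformly in $\eta<s_i$, and the following holds.
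\begin{enumerate}
\item[(a)] If $\eta<s_i<R/8$ for all $i\in J$, then
\begin{equation}\label{eq:compare}
\prob(E_J)\prod_{i\in J}c_i\ \le\ \prob(A_J)\ \le\ \prob(E_J)\prod_{i\in J}\frac{c_i}{q_i^2}.
\end{equation}
\item[(b)] If $1\in J$, $s_1<d-R$ and $\eta<s_i<R/8$ for all $i\in J\setminus\{1\}$, then \eqref{eq:compare} holds for $A'_J$ in place of $A_J$, with both products taken over $J\setminus\{1\}$.
\end{enumerate}
\end{prop}

\noindent\textit{Proof of Proposition \ref{prop:compare}:}
We first define $c_i$ and $q_i$. Let $D_i$ be the set of sites within distance $R$ of $z_i$. Let $N_i\subset D_i$ be the connected set of sites whose hexagons meet the closed disc of radius $s_i$ around $z_i$. Explore $D_i$ from the outside: as long as some unrevealed site of $D_i$ is adjacent to a site outside $D_i$ or to a revealed closed site, reveal the first such site in a fixed order.

Let $G_i$ be the event that no site of $N_i$ gets revealed, and put $q_i:=\prob(G_i)$. This is positive, because $G_i$ occurs when all of $D_i$ is open. If $G_i$ fails, a closed path runs from distance at most $3s_i$ to distance at least $R/2$ from $z_i$. By RSW, $q_i\to1$ as $s_i\to0$, uniformly in $\eta<s_i$.

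On $G_i$, let $U_i$ be the component of the unrevealed part of $D_i$ that contains $N_i$, and let $\partial U_i$ be the set of sites outside $U_i$ adjacent to it. Since the exploration has stopped, all sites of $\partial U_i$ are revealed and open. Moreover $\partial U_i$ is connected; it is the usual outermost open circuit, or semi-circuit if $i=1,2$. (Indeed, the revealed sites and the sites outside $D_i$ together form a connected set, so both $U_i$ and its complement are connected. Their hexagons therefore meet along a single curve, and consecutive hexagons on its outer side are equal or adjacent.)

For a fixed possible value $U$ of $U_i$, let $Q(U)$ be the union of the hexagons of $\partial U$ and of all open paths in $U$ that start next to $\partial U$. Define
\[
L_i^\bullet(U):=\{z_i\in Q(U)\},\qquad
L_i(U):=\begin{cases}\{Q(U)\text{ contains a site of }I_i\},&i=1,2,\\ \{\rho(w,Q(U))<s_3\},&i=3.\end{cases}
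\]
Both events depend only on the sites in $U$, and both occur if all these sites are open. So we may set
\[
h_i(U):=\frac{\prob(L_i^\bullet(U))}{\prob(L_i(U))}\in(0,\infty),\qquad c_i:=\expec[h_i(U_i);G_i].
\]

We now prove (a). Run the explorations of $D_i$, $i\in J$, one after the other. Let $\sigma$ be a final record for which all $G_i$, $i\in J$, occur, let $U_i$ be the sets it determines, and let $\xi\ge\sigma$. Under $\prob(\cdot\,|\,\xi)$ the sites of $U_i$ are unconditioned and $\partial U_i$ is still open. Let $\cl_i$ be the cluster containing $\partial U_i$. No other cluster has sites both inside and outside $U_i$, and the hexagons of $\cl_i$ in $U_i\cup\partial U_i$ are exactly those of $Q(U_i)$. Let $O$ be the event that the clusters $\cl_i$, $i\in J$, coincide. Then, given $\xi$,
\begin{equation}\label{eq:split}
A_J=O\cap\bigcap_{i\in J}L_i^\bullet(U_i),\qquad E_J=O\cap\bigcap_{i\in J}L_i(U_i).
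\end{equation}
Only the conformal radius needs a comment. Let $k\in\{1,2\}$. If $\rho(w,\cl(I_k))<s_3$, then $\cl(I_k)$ contains a site of $N_3$ by \eqref{eq:Schwarz}, hence $\cl(I_k)\supset\cl_3$. And whenever $\cl(I_k)\supset\cl_3$ we have $\rho(w,\cl(I_k))=\rho(w,Q(U_3))$, because both sets contain the circuit $\partial U_3$ and they agree inside it.

Given $\xi$, the event $O$ does not depend on the sites in the sets $U_i$, since an open path through $U_i$ can be diverted along $\partial U_i$. The events in each intersection in \eqref{eq:split} are thus independent, and
\begin{equation}\label{eq:identity}
\prob(A_J\,|\,\xi)=\prob(E_J\,|\,\xi)\prod_{i\in J}h_i(U_i).
\end{equation}
Apply Lemma \ref{lem:Harris} with $h=\prod_{i\in J}h_i(U_i)$ on $\bigcap_{i\in J}G_i$, and $h=0$ elsewhere. The explorations are independent, so $\expec[h]=\prod_{i\in J}c_i$. This is the lower bound in \eqref{eq:compare}.

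As \eqref{eq:identity} is an equality and both events are increasing, we may also apply the lemma with $A_J$ and $E_J$ exchanged and $1/h_i$ in place of $h_i$. This gives
\[
\prob(E_J)\ \ge\ \prob(A_J)\prod_{i\in J}\expec[1/h_i(U_i);G_i].
\]
By Cauchy--Schwarz, $c_i\,\expec[1/h_i(U_i);G_i]\ge q_i^2$, and the upper bound follows.

For (b), explore only the $D_i$ with $i\in J\setminus\{1\}$, which are disjoint from $I_1$. Let $O$ be the event that each of the corresponding clusters $\cl_i$ contains a site of $I_1$. Then \eqref{eq:split} holds for $A'_J$ and $E_J$ with $i$ ranging over $J\setminus\{1\}$, and the rest is unchanged.
\qed

\subsection{Proof of Theorem \ref{thm:PPP}.}\label{sec:PPP}
The quotient in \eqref{eq:PPP} equals $X^2Y$, where
\[
X:=\frac{\prob(A_{123})}{\prob(A_{12})\prob(A_{13})},\qquad
Y:=\frac{\prob(A_{12})\prob(A_{13})}{\prob(A_{23})}.
\]
Given $\varepsilon>0$, choose $\delta\in(0,R/8)$ such that $q_i^{-2}\le e^{\varepsilon}$ whenever $\eta<s_i<\delta$. For such parameters, Proposition \ref{prop:compare}(a) shows that $c_1X$ and $c_1^{-2}Y$ are within a factor $e^{4\varepsilon}$ of
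\[
\frac{\prob(E_{123})}{\prob(E_{12})\prob(E_{13})}\qquad\text{and}\qquad\frac{\prob(E_{12})\prob(E_{13})}{\prob(E_{23})},
\]
respectively, because $c_2$ and $c_3$ cancel in each. Use the parameters $(s,s_2,s_3)$ for $X$ and $(s,s/2,s_3)$ for $Y$, with $s,s_2,s_3<\delta$. The number $c_1$ is the same in both cases, so it cancels in $X^2Y$. Hence the upper and lower limits of $X^2Y$ as $\eta\to0$ are within a factor $e^{12\varepsilon}$ of
\[
F(s,s_2,s_3)^2\,\tilde F(s,s/2,s_3).
\]
Let $s_2\to0$, then $s_3\to0$, then $s\to0$. By Lemma \ref{lem:limits} this expression tends to $K_F$. Since $\varepsilon$ was arbitrary, \eqref{eq:PPP} follows.
\qed

\subsection{Proof of Theorem \ref{thm:PPI}.}\label{sec:PPI}
Take $s_1=s$ and choose $R$ so small that also $s<d-R$. The quotient in \eqref{eq:PPI} is $\prob(A'_{123})/\big(\prob(A'_{12})\prob(A'_{13})\big)$. By Proposition \ref{prop:compare}(b) it is within a factor $(q_2q_3)^{-2}$ of $\prob(E_{123})/\big(\prob(E_{12})\prob(E_{13})\big)$, which tends to $F(s,s_2,s_3)$ as $\eta\to0$. Now let $s_2\to0$ and then $s_3\to0$. The factor tends to $1$, uniformly in $\eta$, and $F(s,s_2,s_3)$ tends to $\psi(u_1,s,u_2,w)$ by Lemma \ref{lem:limits}.
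\qed

\end{document}
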